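\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SSS}{S^2\times S^2}
\newcommand{\CCC}{\CP^2\#\overline{\CP^2}}
\newcommand{\om}{\omega}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ja}{\mathsf{J}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
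\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Centralizers of finite group actions]{Centralizers of arbitrary finite group actions\\ on rational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D35; Secondary 57R17, 57S05, 57S17}
\keywords{symplectomorphism group, finite group action, ruled surface, orbifold bundle}

\begin{abstract}
Let a non-trivial finite group $\Gamma$ act symplectically on a rational ruled surface $(M,\om)$. We classify these actions up to equivariant symplectomorphism and determine the weak homotopy type of their centralizers $\Symp^\Gamma(M,\om)$, with no condition on the group, the action, or the class $[\om]$. In particular, we settle all the cases of Hamiltonian $\Z_n$ actions left open by Chakravarthy and Pinsonnault. Typically, the identity component of the centralizer is equivalent to the product of a torus and the loop space of an explicit finite subcomplex of $\Omega S^3\times(S^2)^{s-1}$, with $1\le s\le3$. Its rational homotopy can grow exponentially, already for an involution of $\SSS$. The proofs compare invariant symplectic forms with invariant holomorphic structures on a fixed equivariant sphere bundle.
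\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(M,\om)$ be a rational ruled surface, that is, $\SSS$ or $\CCC$ with an arbitrary symplectic form. Let $\Gamma$ be a finite group of order $n\ge2$ acting effectively on $M$ by symplectomorphisms. Our aim is to describe the centralizer $\Symp^\Gamma(M,\om)$ of $\Gamma$ in $\Symp(M,\om)$, with its $C^\infty$ topology.

Chakravarthy and Pinsonnault solved the analogous problem for Hamiltonian circle actions in~\cite{CP1}, and studied Hamiltonian $\Z_n$ actions in~\cite{CP2}. By a theorem of Chiang and Kessler~\cite{CK}, these cyclic actions all extend to toric actions. The results of~\cite{CP2} cover the cyclic actions that are not faithful on the base sphere, those on the product of two spheres of equal areas, and, apart from several exceptional families, those whose order is large compared with $[\om]$. In each case there are at most two toric extensions, and the centralizer is equivalent to a compact Lie group or to $\Omega S^3\times (S^1)^3$. The other cases were left open, mainly because the actions had been classified only up to diffeomorphism, by Wilczy\'nski~\cite{W} and Chen~\cite{Ch}.

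We remove all of these restrictions and allow $\Gamma$ to be any finite group. We show that an action is determined by an underlying equivariant sphere bundle, and that its centralizer can be read from the invariant sections of this bundle. The number of toric extensions is then unbounded, and infinitely many new homotopy types occur. For example, if the ratio of the areas of the factors of $\SSS$ lies in $(1,2]$, the half-turn of both factors has a centralizer with four components, each equivalent to $\T\times\Omega(S^2\vee S^2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of the argument}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Function spaces carry the $C^\infty$ topology. The word \emph{equivalence} and the symbol $\simeq$ refer to weak homotopy equivalence, and $X_{hH}=EH\times_HX$ is the Borel construction. \emph{Invariant} means $\Gamma$-invariant unless another group is named.

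\subsection{Standard actions and rulings}

By~\cite{LM}, after rescaling we may view $M$ as an $S^2$-bundle whose fiber class $F$ has area $1$ and whose volume
\[\mu=\tfrac12\int_M\om^2\]
satisfies $\mu\ge1$ for $\SSS$ and $\mu>1/2$ for $\CCC$. The number $\mu$ determines $\om$ up to diffeomorphism. The parameter $\lambda$ of~\cite{CP2} is $\mu$ in the first case and $\mu+1/2$ in the second. A section of self-intersection $-r$ has area $\mu-r/2$.

For each integer $0\le r<2\mu$ of the appropriate parity, we identify $(M,\om,F)$ with the Hirzebruch surface $W_r=\mathbb{P}(\cO(-r)\oplus\cO)$, equipped with a K\"ahler form invariant under the following group $K_r$. We set $K_0=\SO(3)\times\SO(3)$. For $r\ge1$, $K_r$ consists of the unitary automorphisms of $\cO(-r)$ that cover rotations and preserve the standard connection. It is isomorphic to $S^1\times\SO(3)$ for even $r$ and to $\U(2)$ for odd $r$. The maximal torus of $K_r$ is the toric action $\T_r$. If $\Gamma\subset K_r$, we write $K_r^\Gamma$ for its centralizer there.

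Let $\Symp_h(M,\om)$ be the group of symplectomorphisms acting trivially on homology. It is the whole of $\Symp(M,\om)$ unless $M=\SSS$ and $\mu=1$, a case covered separately by Theorem~\ref{thm:equal}. Outside that theorem and its proof, an \emph{action} is an injective homomorphism $\Gamma\to\Symp_h(M,\om)$, \emph{conjugate} means conjugate under $\Symp_h(M,\om)$, and
\[G=\Symp_h^\Gamma(M,\om).\]

\begin{defn}
A \emph{ruling} is a smooth $S^2$-bundle $\pi:P\to B$ over a $2$-sphere, with oriented base and fibers, together with an effective action of $\Gamma$ by bundle maps preserving both orientations. An \emph{isomorphism} of rulings is an equivariant bundle diffeomorphism preserving both orientations.
\end{defn}

Given an action and an invariant tame almost complex structure $J$, the $J$-spheres in class $F$ form a ruling. Its isomorphism class does not depend on $J$ (Proposition~\ref{prop:E}).

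\begin{thm}\label{thm:class}
Two actions are conjugate if, and only if, their rulings are isomorphic. Every action is conjugate to one with values in some $K_r$.
\end{thm}

For cyclic groups, the second sentence is due to Chiang and Kessler~\cite{CK}.

\subsection{Holomorphic structures and the classifying space}

Choose invariant round metrics on the base and on the fibers of the ruling $P$. Let $\cK$ be the group of automorphisms of the ruling that preserve them, and let $\cC$ be the affine space of invariant $\SO(3)$-connections on $P$. Each connection makes $P$ a holomorphic $\CP^1$-bundle, isomorphic to some $W_r$. Let $\cC^\mu\subset\cC$ be the set where $r<2\mu$.

\begin{thm}\label{thm:BG}
For every action, $BG\simeq(\cC^\mu)_{h\cK}$. This space is built in finitely many steps, indexed by $r<2\mu$, starting from the empty set. Step $r$ replaces the space $B_{<r}$ obtained so far by the homotopy pushout of
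\[B_{<r}\longleftarrow\coprod S\big(H^1(\CP^1,\cO(-r))^\Gamma\big)_{hK_r^\Gamma}\longrightarrow\coprod BK_r^\Gamma .\]
Here $S(\cdot)$ is the unit sphere, and the unions run over the $K_r$-conjugacy classes of homomorphisms $\Gamma\to K_r$ that are conjugate to the given action.
\end{thm}

In the next two situations the centralizer reduces to a compact Lie group.

\begin{thm}\label{thm:unfaithful}
Suppose that $\Gamma$ does not act faithfully on the base. Then the action is conjugate into $K_r$ for exactly one $r$, uniquely up to conjugation in $K_r$, and the inclusion $K_r^\Gamma\to G$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:equal}
Let $M=\SSS$, $\mu=1$, and $\widehat K=K_0\rtimes\Z_2$. Every homomorphism $\Gamma\to\Symp(M,\om)$ is conjugate into $\widehat K$, uniquely up to conjugation in $\widehat K$, and the inclusion $\widehat K^\Gamma\to\Symp^\Gamma(M,\om)$ is an equivalence.
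\end{thm}

\subsection{Actions that are faithful on the base}\label{ss:data}

Now let $\Gamma$ act faithfully on $B$, so that $\Gamma\subset\SO(3)$. Call a point of $B$ \emph{special} if its stabilizer acts non-trivially on the fiber above it. The special points form $s\le3$ orbits. Choose representatives $b_1,\dots,b_s$, with stabilizers of orders $p_1,\dots,p_s$.

Choose a smooth invariant section $\sigma_0$ (see Lemma~\ref{lem:sections}), and write its self-intersection as $nu_0$. The element that rotates $B$ about $b_i$ by $2\pi/p_i$ rotates the fiber about $q_i=\sigma_0(b_i)$ by an angle $2\pi\alpha_i$, with $0<\alpha_i<1$. Set $\Lambda=\Z\times\{0,1\}^{s-1}$, or $\Lambda=\Z$ if $s=0$, with coordinates $(m,e_2,\dots,e_s)$. Define
\begin{equation}\label{eq:N}
u=u_0+2m-2\sum_{i\ge2}e_i\alpha_i,\qquad
\Lambda^\mu=\{n|u|<2\mu\}\subset\Lambda,\qquad N=\#\Lambda^\mu .
\end{equation}
Let $h$ be the number of indices with $\alpha_i=1/2$. Finally, put
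\begin{itemize}
\item $c=4$ if $\Gamma=\Z_2\times\Z_2$;
\item $c=2$ if $\Gamma$ is dihedral of order $4j\ge8$;
\item $c=2$ if $\Gamma$ is $\Z_2$ or dihedral of order $4j+2$, and the two orbits with stabilizers of order two are both special or both non-special;
\item $c=1$ in all other cases.
\end{itemize}

We replace $\Omega S^3$ by its James model~\cite[\S4.J]{Ha}, which has one cell in each even dimension, and write $\Ja_k$ for its $2k$-skeleton. Thus $\Ja_0$ is a point and $\Ja_1=S^2$.

\begin{defn}
For $s\ge1$, let $Y_s=\Omega S^3\times(S^2)^{s-1}$, where each $S^2$ has two cells. List the cells of $Y_s$ by increasing dimension and, within each dimension, by increasing dimension of the $\Omega S^3$ factor. Let $X_{s,N}$ be the union of the first $N$ cells. (When $s=3$, the two ways of breaking a tie give homeomorphic complexes.)
\end{defn}

For instance, $X_{1,N}=\Ja_{N-1}$, and for $k\ge1$,
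\[X_{2,2k}=\Ja_{k-1}\times S^2,\qquad X_{2,2k+1}=(\Ja_{k-1}\times S^2)\cup(\Ja_k\times\{*\}).\]
For $N\ge2$, let $\Phi_N$ be the homotopy fiber of the inclusion $S^2\subset\Ja_{N-1}$. The following is our main result.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ acts faithfully on the base. Let $R=S^1$ if $\Gamma$ is cyclic, and let $R$ be a point otherwise. Then $G$ has $c\cdot2^{\max(h-1,0)}$ components. As a space, each of them is equivalent to
\[
\begin{cases}
R\times S^1\times\Omega X_{s,N}&\text{if $s\ge1$ and $N\ge1$,}\\
R\times\SO(3)\times\Omega\Ja_{N-1}&\text{if $s=0$ and $N$ is odd,}\\
R\times S^1\times\Phi_N&\text{if $s=0$ and $N\geq2$ is even,}\\
\text{a point}&\text{if $N=0$, which happens only when $s=3$.}
\end{cases}
\]
\end{thm}

\begin{cor}\label{cor:growth}
If $\Gamma$ is faithful on the base, $N\ge3$, and either $s=3$, or $s=2$ with $N$ odd, then $\sum_{1\le i\le k}\dim\pi_i(G)\otimes\Q$ grows exponentially with $k$. For every other action this sum is bounded.
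\end{cor}

By contrast, the rational homotopy of $\Symp(M,\om)$ is always finite dimensional~\cite{AM}.

\subsection{Hamiltonian $\Z_n$ actions}

As in~\cite{CP2}, write $W_r=\{x_1^ry_2=x_2^ry_1\}\subset\CP^1\times\CP^2$. Let $\Z_n(a,b;r)$ be the action in which $\zeta=e^{2\pi i/n}$ acts by
\[([x_1,x_2],[y_1,y_2,y_3])\mapsto([\zeta^ax_1,x_2],[\zeta^{ar}y_1,y_2,\zeta^by_3]).\]
Every Hamiltonian $\Z_n$ action is conjugate to one of these. Exchanging the indices $1$ and $2$ conjugates $\Z_n(a,b;r)$ to $\Z_n(-a,b-ar;r)$. When $\gcd(a,n)>1$, Theorem~\ref{thm:unfaithful} applies. Otherwise, a change of generator gives $a=1$.

\begin{cor}\label{cor:cyclic}
Let $0\le r,r'<2\mu$, and consider the action $\Z_n(1,b;r)$.
\begin{enumerate}
\item It is conjugate to $\Z_n(a',b';r')$ if, and only if, after possibly replacing $(a',b')$ by $(-a',b'-a'r')$, there is a sign $\epsilon$ such that
\[a'\equiv1,\quad\epsilon b'\equiv b\pmod n,\qquad\epsilon r'\equiv r\ \text{ or }\ 2b-r\pmod{2n}.\]
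\item It is conjugate into $\T_{r'}$ if, and only if, $\pm r'\equiv r$ or $2b-r\pmod{2n}$.
\item The number $s$ counts the entries of $(b,r-b)$ not divisible by $n$. If $N(x)$ is the number of integers $j\equiv x\pmod{2n}$ with $|j|<2\mu$, then $N=N(r)+N(2b-r)$ when $s=2$, and $N=N(r)$ otherwise.
\end{enumerate}
\end{cor}

\subsection{Origin of the methods}

Stratifying the almost complex structures by their negative curves goes back to Gromov~\cite{Gr}, Abreu~\cite{Ab} and Abreu--McDuff~\cite{AM}. Equivariant versions appear in~\cite{Ch,CK,CP1,CP2}. From McDuff~\cite{McD} we take the space of pairs (form, tamed structure) and the comparison with fiberwise diffeomorphisms. The stratum-by-stratum comparison with integrable structures and the pushout decomposition are modeled on Abreu--Granja--Kitchloo~\cite{AGK}, which followed Anjos--Granja~\cite{AG}. The forms in Lemma~\ref{lem:cone} are of the kind used in Lalonde--McDuff inflation. The final computation uses the gauge-theoretic method of Atiyah--Bott~\cite{AB} and the orbifold bundles of Furuta--Steer~\cite{FS}.

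The main departure from~\cite{CP2} is that we fix the ruling and let the symplectic form vary. The strata then become spaces of smooth invariant sections, which obstruction theory describes without any analysis of fixed points. The symplectic classification comes out of the argument instead of being needed for it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant rulings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following standard facts about an $\om$-tame $J$ on $M$; see~\cite{Gr,Ab,AM,McD}.
\begin{enumerate}
\item[(J1)] The $J$-spheres in class $F$ are the fibers of a smooth fibration over a sphere. Their tangent distribution depends continuously on $J$.
\item[(J2)] There is exactly one $r=r(J)\ge0$ for which this fibration has a $J$-holomorphic section of self-intersection $-r$, and $r<2\mu$. The function $r(J)$ is upper semicontinuous. If $r\ge1$ the section is unique, and if $r=0$ these sections foliate $M$. The section, or the foliation, depends continuously on $J$ on each level set of $r(J)$.
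\end{enumerate}
We also need a natural form of Smale's theorem. Round metrics are normalized to have area~$1$.

\begin{lemma}\label{lem:smale}
The following constructions exist and depend smoothly on parameters.
\begin{enumerate}
\item[(a)] A rule, commuting with diffeomorphisms, that assigns to each metric $g$ on a $2$-sphere a conformal round metric $g^\circ$, with $g^\circ=g$ if $g$ is round.
\item[(b)] A strong deformation retraction of $\Diff^+(S^2)$ onto $\SO(3)$ that preserves $\PSL(2,\C)$ and commutes with left and right translations by $\SO(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Uniformize $g$ (see~\cite{EE} for the dependence on parameters) in such a way that its area measure has center of mass $0\in\R^3$. By the uniqueness and non-degeneracy of the conformal barycenter~\cite{DE}, this determines the uniformization up to a rotation, smoothly in $g$.

(b) Let $j_0$ be the standard complex structure. Given $f$, let $j_t$ be the structure whose Beltrami differential is $t$ times that of $f^*j_0$. Since $H^1(\CP^1,T\CP^1)=0$, there is a unique vector field $\xi_t$ with $\mathcal{L}_{\xi_t}j_t=-\partial_tj_t$ that is $L^2$-orthogonal to the $j_t$-holomorphic fields. Its flow satisfies $\psi_t^*j_t=j_0$, so $f\circ\psi_t$ deforms $f$ into $\PSL(2,\C)$. Follow this by the polar decomposition.
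\end{proof}

By (a), every ruling has invariant round metrics on its base and fibers. An isomorphism between two such rulings deforms to an isometric one as follows. Apply (b) to the map of bases, lift the resulting isotopy with an invariant connection, and then apply (b) on each fiber. The symmetry in (b) keeps all maps equivariant. In particular, $\cK$ is a deformation retract of the group $\cD$ of all automorphisms of the ruling.

Now fix an action. The space $\cJ^\Gamma$ of invariant tame structures is contractible, since the Cayley transform at an invariant compatible structure makes it convex. Let $P$ be the ruling defined by one element of $\cJ^\Gamma$. Let $\cE$ be the space of equivariant orientation-preserving diffeomorphisms $\phi:P\to M$ that take the oriented fibers to symplectic spheres in class $F$. The groups $G$ and $\cD$ act on $\cE$ by composition.

\begin{prop}\label{prop:E}
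All elements of $\cJ^\Gamma$ define isomorphic rulings, and each orbit map $\cK\to\cE$ is an equivalence.
\end{prop}

\begin{proof}
Let $\pi:M\to B\subset\R^3$ be the fibration of $J\in\cJ^\Gamma$, with $\Gamma$ acting on $B$ by rotations. For $J'$ near $J$, let $\pi'(x)$ be the radial projection to $B$ of the $\om$-average of $\pi$ over the $J'$-fiber through $x$. Fix an invariant connection for $\pi$, and transport $x$ along the short geodesic from $\pi(x)$ to $\pi'(x)$. This defines an equivariant diffeomorphism, continuous in $J'$ and equal to the identity for $J'=J$, that takes $J'$-fibers to $J$-fibers. The first claim follows.

It also follows that the space $\widetilde\cE$ of pairs $(\phi,J)\in\cE\times\cJ^\Gamma$ such that $\phi$ takes fibers to $J$-spheres is a principal $\cD$-bundle over $\cJ^\Gamma$. Hence the orbit maps $\cK\subset\cD\to\widetilde\cE$ are equivalences.

It remains to see that $\widetilde\cE\to\cE$ is an equivalence. Let $V\subset TP$ be the vertical bundle. In the splitting of $TP$ into $V$ and its $\phi^*\om$-orthogonal, $\phi^*J$ is block triangular. Scaling the off-diagonal block to zero preserves tameness. This retracts $\widetilde\cE$ onto the product of $\cE$ with the contractible space of invariant positive complex structures on $V$ and on $TP/V$.
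\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneity and normal structure of the strata}\label{sec:strata}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Forms and almost complex structures on a ruling}

Fix a ruling $P$ with round metrics. Let $j_B$ and $j_V$ be the induced complex structures on $TB$ and $V$, and let $\cG\subset\cK$ be the subgroup covering the identity of $B$.

Let $\cZ$ be the space of invariant symplectic forms on $P$ that are positive on the fibers, give them area $1$, and have volume $\mu$ for the orientation of $P$. These forms are all cohomologous, and (J1) and (J2) apply to each of them by~\cite{LM}.

Let $\cA$ be the space of invariant almost complex structures on $P$ that restrict to $j_V$ and project to $j_B$. For a section $\sigma$ we have $\db_J\sigma\in\Omega^{0,1}(B,\sigma^*V)$. The space $\cA$ is affine over the invariant sections $\chi$ of $\pi^*\Lambda^{0,1}B\otimes V$, and we normalize the translations so that $\db_{J+\chi}\sigma=\db_J\sigma+\chi\circ\sigma$.

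A connection with horizontal distribution $H$ defines the structure $j_B\oplus j_V$ on $H\oplus V$. By the usual correspondence between connections and $\db$-operators~\cite{AB}, this identifies $\cC$ with a complex affine subspace of $\cA$. Its translations are the $\chi$ that are holomorphic along each fiber.

Let $\cX\subset\cZ\times\cA$ be the open set of pairs $(\eta,J)$ such that $\eta$ tames $J$, and let $\cA^\mu$ be its image in $\cA$. We have $\cA^\mu\cap\cC=\cC^\mu$. Indeed, one inclusion is (J2). For the other, the class of the forms in $\cZ$ is K\"ahler on $W_r$ when $r<2\mu$, and K\"ahler forms can be averaged.

We will repeatedly use the following consequence of partitions of unity.
\begin{enumerate}
\item[(C)] Let $U$ be open in the product of a metrizable space $T$ and an affine Fr\'echet space. If the fibers of $U\to T$ are non-empty and convex, then $U\to T$ is a homotopy equivalence.
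\end{enumerate}
Tameness is a convex condition in each variable, and every $\eta\in\cZ$ tames the structure $j_B\oplus j_V$ on $V^{\perp_\eta}\oplus V$. So (C) gives $\cK$-equivariant equivalences
\begin{equation}\label{eq:pairs}
\cZ\longleftarrow\cX\longrightarrow\cA^\mu .
\end{equation}

Write $\cA_r$, $\cA_{<r}$ and $\cA_{\le r}$ for the subsets of $\cA^\mu$ defined by the value of $r(J)$. The last two are open. Define $\cC_r$, $\cC_{<r}$ and $\cC_{\le r}$ inside $\cC$ in the same way. These do not depend on $\mu$, so what we prove about them for $r<2\mu$ holds for every $r$, by increasing $\mu$.

\subsection{Homogeneity}

For $r\ge1$, let $\cS_r$ be the space of smooth invariant sections of self-intersection $-r$. Let $\cS_0\subset\cC_0$ be the space of flat invariant $\SO(3)$-connections.

\begin{lemma}\label{lem:orbits}
The $\cG$-orbits in $\cS_r$ are open, and the orbit maps have local sections. The $\cK$-orbits correspond to the $K_r$-conjugacy classes of homomorphisms $\Gamma\to K_r$ whose ruling is isomorphic to $P$. The stabilizers in $\cK$ deformation retract onto the corresponding groups $K_r^\Gamma$.
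\end{lemma}

\begin{proof}
Let $r\ge1$. Nearby sections are related by the shortest rotation in each fiber, which proves the first claim. A section $\sigma$ identifies $P$ with $\mathbb{P}(L\oplus\C)$, where $L$ is the equivariant Hermitian line bundle $\sigma^*V$. Its stabilizer consists of the equivariant unitary automorphisms of $L$ that cover rotations. An invariant connection of constant curvature on $L$ identifies $P$ with $W_r$, uniquely up to $K_r$, and $\Gamma$ then acts through $K_r$. Two such connections differ by a unique gauge transformation $e^{if}$ with $f$ invariant of mean zero. This gives the correspondence, and shows that the stabilizer is $\{e^{if}\}\rtimes K_r^\Gamma$.

Let $r=0$. A flat connection identifies $P$ with $B\times P_b$ for a fixed $b\in B$, with $\Gamma$ acting on the second factor through a homomorphism $\rho:\Gamma\to\SO(3)$. The last two claims are then clear. Homomorphisms close to $\rho$ are conjugate to it by small rotations, which can be chosen continuously. Comparing trivializations gives the local sections.
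\end{proof}

Let $\sigma\in\cS_r$ with $1\le r<2\mu$. The section $\sigma$ is holomorphic for $J\in\cA$ exactly when $J=j_B\oplus j_V$ on $T\sigma\oplus V$ along $\sigma$. Let $\cA_\sigma$ be the affine space of these $J$, and let $\cZ_\sigma\subset\cZ$ be the set of forms that tame $j_B\oplus j_V$ along $\sigma$.

\begin{lemma}\label{lem:cone}
The space $\cZ_\sigma$ is non-empty and weakly contractible.
\end{lemma}

\begin{proof}
Write $P=\mathbb{P}(L\oplus\C)$ as above, with $\sigma$ as zero section. Let $\beta$ be the pullback of the area form of $B$. Choose an invariant connection of constant curvature on $L$. Let $H$ be its horizontal distribution and $\theta$ its angular form, of period $1$, so that $d\theta=r\beta$.

Let $f:P\to[0,1]$ be a smooth non-decreasing function of the norm $|v|$ on $L$, equal to $0$ on $\sigma$ and to $1$ at infinity. The form
\[\tau_f=(\mu-r/2)\beta+d(f\theta)=(\mu-r/2+rf)\,\beta+df\wedge\theta\]
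is smooth, closed, invariant, and cohomologous to the forms in $\cZ$. It is block diagonal on $H\oplus V$, positive on $H$, and non-negative on $V$. For $f_0=|v|^2/(1+|v|^2)$ it is also positive on $V$. As $H$ is tangent to $\sigma$, we have $\tau=(1-\varepsilon)\tau_f+\varepsilon\tau_{f_0}\in\cZ_\sigma$ for all $0<\varepsilon\le1$.

Consider a compact family of forms $\eta\in\cZ_\sigma$. They are all positive on $H$ over some neighborhood of $\sigma$. Choose $f$ with $df$ supported in this neighborhood. Then
\[\eta\wedge\tau_f=(\mu-r/2+rf)\,\beta\wedge\eta|_V+\eta|_H\wedge df\wedge\theta>0\]
everywhere. For small $\varepsilon$ we therefore have $\eta\wedge\tau>0$ for the whole family. The forms $(1-t)\eta+t\tau$ are then symplectic, and they lie in $\cZ_\sigma$ because the other defining conditions are convex. This contracts the family to $\tau$.
\end{proof}

\begin{prop}\label{prop:strata}
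For $0\le r<2\mu$, the inclusion $\cC_r\subset\cA_r$ is an equivalence, and both spaces are $\cK$-equivariantly equivalent to $\cS_r$.
\end{prop}

\begin{proof}
Let $r\ge1$, and send $J$ to its holomorphic section $\sigma_J$ of self-intersection $-r$. This section is invariant because it is unique. By Lemma~\ref{lem:orbits}, the resulting maps from $\cA_r$ and $\cC_r$ to $\cS_r$ are fiber bundles. It suffices to show that their fibers are weakly contractible.

The fiber of $\cC_r$ is the non-empty affine space $\cC\cap\cA_\sigma$. The fiber of $\cA_r$ is $\cA^\mu\cap\cA_\sigma$. The open set $\cX\cap(\cZ_\sigma\times\cA_\sigma)$ projects onto it with convex fibers, and also projects to $\cZ_\sigma$ with convex fibers. The latter are non-empty: a form $\eta\in\cZ_\sigma$ tames any element of $\cA_\sigma$ near $\sigma$, and an invariant cutoff function interpolates between this element and a structure tamed everywhere. By (C), $\cA^\mu\cap\cA_\sigma\simeq\cZ_\sigma$, and Lemma~\ref{lem:cone} applies.

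Let $r=0$. By (J2), an element of $\cA_0$ equals $j_B\oplus j_V$ on $H\oplus V$, where $H$ is tangent to an invariant foliation by sections. Conversely, any such foliation defines an element of $\cA_0$, tamed by an invariant product form. The subspace $\cC_0$ consists of the foliations whose holonomy maps between fibers are conformal.

Let $S_H$ be the leaf space of $H$. Push the metrics of the fibers to $S_H$, average them over $B$, and make the result round by Lemma~\ref{lem:smale}(a). Then apply Lemma~\ref{lem:smale}(b) to the maps $P_b\to S_H$. We get a path of equivariant trivializations $P\to B\times S_H$, hence a path of invariant foliations. This is a deformation retraction of $\cA_0$ onto $\cS_0$ that preserves $\cC_0$.
\end{proof}

\subsection{Tubular neighborhoods}

Let $1\le r<2\mu$. For $J\in\cA_r$, let
\[D_J:\Omega^0(B,\sigma_J^*V)^\Gamma\to\Omega^{0,1}(B,\sigma_J^*V)^\Gamma\]
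be the linearization of $\db_J$ at $\sigma_J$. A real Cauchy--Riemann operator on a line bundle of negative degree is injective~\cite[Appendix~C]{MS}. So the formal adjoints $D_J^*$ are surjective, and their kernels $\cN_J$ form a vector bundle $\cN\to\cA_r$ of finite, locally constant rank. For $J\in\cC_r$ we have $\cN_J\cong H^1(B,\sigma_J^*V)^\Gamma$.

A tangent vector at a point of a round sphere extends uniquely to a holomorphic vector field with a double zero at the antipode. Applied in each fiber, this extends $\xi\in\Omega^{0,1}(B,\sigma^*V)^\Gamma$ to a translation $\iota_\sigma\xi$ of $\cC$. Define
\[\Theta:\cN\to\cA,\qquad\Theta(J,\xi)=J+\iota_{\sigma_J}\xi .\]
This map is $\cK$-equivariant, and $\Theta(J,\xi)\in\cC$ if, and only if, $J\in\cC$.

\begin{lemma}\label{lem:tube}
For some continuous $\varepsilon:\cA_r\to(0,\infty)$, the map $\Theta$ embeds the disc bundle $\{\|\xi\|<\varepsilon(J)\}$ as an open neighborhood $\mathcal{U}$ of $\cA_r$ in $\cA_{\le r}$.
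\end{lemma}

\begin{proof}
Fix $J\in\cA_r$. For $J'\in\cA$ near $J$ and an invariant section $\sigma$ near $\sigma_J$, put
\[\xi=\db_{J'}\sigma,\qquad J''=J'-\iota_\sigma\xi .\]
Then $\sigma$ is $J''$-holomorphic, so $J''\in\cA_r$ and $\sigma=\sigma_{J''}$. The preimages of $J'$ under $\Theta$ near $(J,0)$ thus correspond to the solutions $\sigma$ of
\begin{equation}\label{eq:IFT}
D_{J''}^*\,\db_{J'}\sigma=0 .
\end{equation}
In local coordinates, $\db_{J'}\sigma=(\sigma_{\bar z}+\chi(z,\sigma))\,d\bar z$, and the zeroth order term of $D_{J''}^*$ depends only on the $1$-jet of $\sigma$. Hence~\eqref{eq:IFT} is a semilinear elliptic equation $\sigma_{z\bar z}=f_{J'}(z,\sigma,d\sigma)$, with $f_{J'}$ smooth and continuous in $J'$. Its linearization at $(J,\sigma_J)$ is $D_J^*D_J$, which is invertible.

The implicit function theorem, in the space of invariant sections of class $C^{2,1/2}$, gives a unique solution near $\sigma_J$ for each $J'$ near $J$. By elliptic regularity it is smooth and depends continuously on $J'$ in the $C^\infty$ topology. So $\Theta$ is a local homeomorphism at every point of the zero section. It also identifies the zero section with the closed subset $\cA_r$ of $\cA_{\le r}$. As all the spaces are metrizable, the local inverses patch together on a neighborhood of $\cA_r$, as in the usual tubular neighborhood theorem. A partition of unity provides $\varepsilon$.
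\end{proof}

\begin{prop}\label{prop:compare}
\leavevmode
\begin{enumerate}
\item The inclusion $\cC^\mu\subset\cA^\mu$ is an equivalence.
\item For each $r\ge1$ and each subgroup $H\subset\cK$, the space $(\cC_{\le r})_{hH}$ is the homotopy pushout of
\[(\cC_{<r})_{hH}\longleftarrow S(\cN|_{\cC_r})_{hH}\longrightarrow(\cC_r)_{hH}.\]
\item Each non-empty $\cC_{\le r}$ is path connected.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We show by induction that $\cC_{\le r}\subset\cA_{\le r}$ is an equivalence. The case $r=0$ is part of Proposition~\ref{prop:strata}. For $r\geq1$, cover $\cA_{\le r}$ by the open sets $\cA_{<r}$ and $\mathcal{U}$. The sets $\mathcal{U}$ and $\mathcal{U}\cap\cA_{<r}$ are a disc bundle and a punctured disc bundle over $\cA_r$. Their intersections with $\cC$ are the restrictions of these bundles to $\cC_r$. By Proposition~\ref{prop:strata} and the inductive hypothesis, the inclusion is an equivalence over both open sets and over their intersection. It is therefore an equivalence~\cite[Corollary~4K.2]{Ha}.

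(2) The neighborhood $\mathcal{U}$ need not be $\cK$-invariant, so we enlarge it. Let $\cN'\subset\cN|_{\cC_r}$ consist of the zero section and of the $(J,\xi)$ such that $\Theta(J,t\xi)\in\cC_{<r}$ for $0<t\le1$. This set is $\cK$-invariant, fiberwise star-shaped, and contains the disc bundle. By the open cover used in (1), $\Theta$ induces an equivariant equivalence from the double mapping cylinder of $\cC_{<r}\leftarrow\cN'\setminus0\to\cN'$ to $\cC_{\le r}$. Now apply the Borel construction.

(3) A complex line in $\cC$ parametrizes a holomorphic family of $\CP^1$-bundles. The adjoint bundle of $W_k$ is $\cO(k)\oplus\cO\oplus\cO(-k)$, so $r(J)>r$ exactly when the adjoint bundle tensored with $\cO(-r-1)$ has a non-zero section. This condition defines an analytic subset of the line. If the line meets $\cC_{\le r}$, the subset is discrete and its complement is connected.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:class}, \ref{thm:BG} and~\ref{thm:unfaithful}}

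\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $P$ be the ruling of an action. Then $\cZ\ne\emptyset$, and $\cZ\simeq\cC^\mu$ is connected by~\eqref{eq:pairs} and Proposition~\ref{prop:compare}. The equivariant Moser argument now shows that
\[\cE\to\cZ,\qquad\phi\mapsto\phi^*\om,\]
is surjective and is a principal $G$-bundle. If a second action has ruling $P$, choose $\phi$ and $\phi'$, one for each action, with $\phi^*\om=\phi'^*\om$. The symplectomorphism $\phi'\phi^{-1}$ intertwines the actions. It fixes $F$ and $[\om]$, so it is homologically trivial. The converse is clear.

Since $\cC^\mu\neq\emptyset$, some $\cS_r$ with $r<2\mu$ is non-empty. By Lemma~\ref{lem:orbits}, $P$ is the ruling of an action with values in $K_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG}]
There is a chain of equivalences
\begin{equation}\label{eq:chain}
BG\leftarrow\cE_{h(G\times\cK)}\to\cZ_{h\cK}\leftarrow\cX_{h\cK}\to(\cA^\mu)_{h\cK}\leftarrow(\cC^\mu)_{h\cK}.
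\end{equation}
The first comes from Proposition~\ref{prop:E}, the second from the principal bundle above, the next two from~\eqref{eq:pairs}, and the last from Proposition~\ref{prop:compare}(1). By Lemma~\ref{lem:orbits}, Proposition~\ref{prop:strata} and Theorem~\ref{thm:class}, we have $(\cC_r)_{h\cK}\simeq\coprod BK_r^\Gamma$, with the index set given in the statement. The pushouts are those of Proposition~\ref{prop:compare}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfaithful}]
Let $\gamma\ne1$ act trivially on $B$. Since the action on $P$ is effective, $\gamma$ acts on $\sigma^*V$ by a scalar different from $1$, for every invariant section $\sigma$. Hence $\cN=0$, and all the strata $\cC_r$ are open. As $\cC$ is contractible, $\cC=\cC_r$ for a single $r$, and $\cS_r$ is a single orbit. This proves uniqueness and shows that $BK_r^\Gamma\to(\cC^\mu)_{h\cK}$ is an equivalence.

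Take $P=M=W_r$, with its complex structure $J_r$. The diagonal subgroup $K_r^\Gamma\subset G\times\cK$ fixes $\mathrm{id}\in\cE$ and $(\om,J_r)\in\cX$. So $BK_r^\Gamma$ maps compatibly to all the spaces in~\eqref{eq:chain}, and $BK_r^\Gamma\to BG$ is an equivalence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toric extensions and codimension calculations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $\Gamma$ acts faithfully on $B$, and we use the notation of Section~\ref{ss:data}.

\subsection{Invariant sections}

An invariant section $\sigma$ passes through $q_i$ or through its antipode. Set $e_i(\sigma)=0$ in the first case and $e_i(\sigma)=1$ in the second, and put $u(\sigma)=\sigma\cdot\sigma/n$.

\begin{lemma}\label{lem:sections}
Invariant sections exist. The invariants $e$ and $u$ classify them up to homotopy through invariant sections. The values that occur are
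\[e\in\{0,1\}^s,\qquad u=u_0+2m-2\sum_{i=1}^se_i\alpha_i,\quad m\in\Z .\]
\end{lemma}

\begin{proof}
Give $B$ an invariant cell structure in which the points with non-trivial stabilizer are vertices. The cells of positive dimension are permuted freely. Over a special vertex an invariant section has two possible values, and over any other vertex it can take any value. Since $S^2$ is simply connected, every invariant choice of values at the vertices extends. Up to homotopy, the extensions form a torsor over $H^2(B/\Gamma;\pi_2S^2)=\Z$. The generator adds $nF$ to the homology class, and so adds $2$ to $u$. Thus $(e,u)$ determines the homotopy class, and for each $e$ the values of $u$ form a coset of $2\Z$.

To find this coset, choose linearizing coordinates $(z,v)$ near $q_i$ in which $\sigma_0$ is $v=0$. Replace $\sigma_0$ there by $v=\psi(|z|)\,\bar z^{-p_i\alpha_i}$, where $\psi$ is a cutoff function equal to $1$ near $0$, and extend this change equivariantly. The new section has $e_i=1$. Each of the $n/p_i$ points in the orbit of $b_i$ adds $-p_i\alpha_iF$ to its class. Hence $u$ changes by $-2\alpha_i$.
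\end{proof}

We recall two facts about an equivariant line bundle $L$ on $B$, that is, a line bundle on the orbifold $B/\Gamma$; see~\cite[\S1]{FS}.
\begin{enumerate}
\item[(L1)] As a smooth equivariant bundle, $L$ is determined by its degree $nu$ and its rotation numbers $\gamma_i\in[0,1)$ at the singular orbits.
\item[(L2)] The number $\nu=u-\sum\gamma_i$ is an integer. If $L$ is holomorphic, its invariant sections form the sheaf $\cO(\nu)$ on $B/\Gamma=\CP^1$. In particular, $\dim_\C H^1(B,L)^\Gamma=\max(-1-\nu,0)$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
Take $\sigma_0=\{y_3=0\}$. Then $nu_0=r$, and the rotation numbers over $x_1=0$ and $x_2=0$ are $b/n$ and $(r-b)/n$ modulo $1$. Now (3) follows from~\eqref{eq:N}.

An equivariant line bundle is here determined by its degree and its weight over $x_1=0$. By Lemma~\ref{lem:sections}, the bundles $\sigma^*V$ are those of weight $b$ and degree congruent to $r$ or $2b-r$ modulo $2n$, together with their duals.

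If two rulings are isomorphic, there is an isometric isomorphism between them. It covers a rotation that fixes or exchanges the poles. After possibly exchanging the indices $1$ and $2$, and composing with an element of the torus, we may assume that it covers the identity. This forces $a'\equiv1$. Such an isomorphism exists exactly when the bundle of weight $b'$ and degree $r'$ is one of the $\sigma^*V$. Together with Theorem~\ref{thm:class} this proves (1), and (2) follows.
\end{proof}

\subsection{Codimensions}

Assume $s\ge1$. For $L=\sigma^*V$, the rotation number $\gamma_i$ is $\alpha_i$ if $e_i=0$ and $1-\alpha_i$ if $e_i=1$. Therefore
\begin{equation}\label{eq:nu}
\nu=\nu_0+2m-\sum e_i,\qquad\text{where }\nu_0=u_0-\sum\alpha_i .
\end{equation}
Passing to the antipodal section replaces $(e_i,u,\nu)$ by $(1-e_i,-u,-\nu-s)$. We identify $\Lambda$ with the set of homotopy classes with $e_1=0$, or equivalently with the set of antipodal pairs of classes. In particular, $N$ does not depend on the choices made.

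When $s=3$, the orbifold $B/\Gamma$ is spherical with three cone points, so $\sum1/p_i>1$. Since $\gamma_i$ and $1-\gamma_i$ are at least $1/p_i$, we get
\begin{equation}\label{eq:spherical}
1<\gamma_1+\gamma_2+\gamma_3<2 .
\end{equation}
As $u=\nu+\sum\gamma_i$, the value $u=0$ is impossible when $s=1$ or $s=3$. When $s=2$ it forces $\nu=-1$.

Define on $\Lambda$ the function
\[k=\max(-1-\nu,\ \nu+s-1),\]
which takes the same value on antipodal classes. If $u<0$, then $\nu\le-1$, and $\nu\le-2$ when $s=3$. So in that case $k=-1-\nu$, and by (L2) this is the complex rank of $\cN$ over the corresponding component of $\cC_{n|u|}$. By~\eqref{eq:nu}, the numbers of elements of $\Lambda$ with $k=0,1,2,\dots$ are
\begin{equation}\label{eq:count}
1,1,1,\dots\ \ (s=1),\qquad1,2,2,\dots\ \ (s=2),\qquad0,4,4,\dots\ \ (s=3).
\end{equation}

\begin{lemma}\label{lem:monotone}
If two elements of $\Lambda$ satisfy $k<k'$, then $|u|<|u'|$.
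\end{lemma}

\begin{proof}
Represent each antipodal pair by a class with $u\ge0$. Then $k=\nu+s-1$ and $|u|=k+1-s+\sum\gamma_i$. For $s=1$ this gives $k<|u|<k+1$. For $s=3$, \eqref{eq:spherical} gives $k-1<|u|<k$.

For $s=2$ it suffices to treat $k'=k+1$. Then $\nu'=\nu+1$, so by~\eqref{eq:nu} the vectors $e$ and $e'$ differ in exactly one place $i$. Hence $|u'|-|u|=1\pm(1-2\alpha_i)>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopy type of centralizers of actions faithful on the base}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Gauge groups}

Let $\cG_1\subset\cG$ be the open subgroup fixing all the $q_i$, and let $\cG_*\subset\cG_1$ be the subgroup acting trivially on the fiber over $b_1$. If $s=0$, take any point as $b_1$. The quotient $Q=\cG_1/\cG_*$ is $\SO(2)$ if $s\ge1$, and $\SO(3)$ if $s=0$. For an invariant section $\sigma$, let $S^1_\sigma\subset\cG_1$ be the circle that rotates the fibers about $\sigma$. The stabilizer of $\sigma$ in $\cG$ is the group of invariant maps $B\to S^1$, and it retracts onto $S^1_\sigma$.

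\begin{lemma}\label{lem:pi0}
The group $\cG_1$ is connected, and $\cK$ has $c\cdot2^{\max(h-1,0)}$ components. The identity component of $\cK$ is $\cK_0=\cG_1\rtimes R$, for a copy of $R$ that fixes a point of $\cC^\mu$.
\end{lemma}

\begin{proof}
The group $\cG_1$ preserves $e$ and $u$, and its orbits on sections are open. So it acts transitively on each homotopy class of sections, with connected stabilizers. Hence it is connected.

An element of $\cG$ can send $q_i$ to its antipode only if $\alpha_i=1/2$. Let $I$ be a set of such indices. By (L1), there is an element that moves exactly the $q_i$ with $i\in I$ if, and only if, some section has $u=u_0$ and has $e_i=1$ exactly for $i\in I$. By Lemma~\ref{lem:sections}, this means that $\#I$ is even. So $\cG/\cG_1$ has order $2^{\max(h-1,0)}$.

The group $\cK/\cG$ consists of the rotations of $B$ that commute with $\Gamma$ and lift to $\cK$. If $\Gamma$ is cyclic, we may assume that $P=W_r$ with $r<2\mu$ and $\Gamma\subset\T_r$. The rotations about the axis then lift to a circle $R\subset\T_r$, which fixes $J_r$. They form the whole centralizer of $\Gamma$ in $\SO(3)$ unless $n=2$, when the centralizer is $\mathrm{O}(2)$.

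For dihedral groups of order $4j\ge4$, and for the three polyhedral groups, the centralizer is the center of $\Gamma$, which lifts. For dihedral groups of order $4j+2\ge6$, it is generated by the half-turn about the main axis. In this last case, and for $\Gamma=\Z_2$, the non-identity component exchanges the two orbits with stabilizers of order two. By (L1), it lifts exactly when both or neither are special. Thus $\cK/\cG$ has $c$ components.
\end{proof}

Set $Y=\cC_{h\cG_*}\simeq B\cG_*$ and $X=(\cC^\mu)_{h\cG_*}\subset Y$.

\begin{lemma}\label{lem:Y}
We have $Y\simeq Y_s$ if $s\ge1$, and $Y\simeq\Omega S^3$ if $s=0$.
\end{lemma}

\begin{proof}
Trivialize $P$ equivariantly over small discs around the points with non-trivial stabilizer. Collapsing these discs radially shows that $\cG_*$ is equivalent to its subgroup of elements that are constant on them. On the punctured disc around $b_i$, compose the trivialization with the rotation about $q_i$ by the angle $-p_i\alpha_i\arg z$. The new trivialization descends to the quotient by $\Gamma$, and the change commutes with constant rotations about $q_i$.

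In this way $P/\Gamma$ extends from the complement of the cone points to an ordinary sphere bundle $\overline P$ over $B/\Gamma=S^2$. Let $\overline\cG$ be its gauge group based at $b_1$. It acts transitively on $\prod_{i\ge2}\overline P_{b_i}$, and we have shown that the stabilizer of $(q_2,\dots,q_s)$ is equivalent to $\cG_*$. Hence $B\cG_*\simeq\big(\prod_{i\ge2}\overline P_{b_i}\big)_{h\overline\cG}$.

By~\cite[\S2]{AB}, $B\overline\cG$ is a component of $\Omega^2B\SO(3)$, so it is equivalent to $\Omega S^3$. The bundle $(\overline P_{b_i})_{h\overline\cG}$ is the restriction to $B\overline\cG\times\{b_i\}$ of the universal bundle over $B\overline\cG\times S^2$. It is isomorphic to the restriction to $B\overline\cG\times\{b_1\}$, which is trivial.
\end{proof}

\subsection{Cell structures}

\begin{lemma}\label{lem:pieces}
Up to equivalence, the components of the strata $\cC_r$ have the following Borel constructions.
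\begin{enumerate}
\item If $s\ge1$, each $[\sigma]\in\Lambda$ gives one component, with $r=n|u|$ and complex codimension $k$. Its Borel construction is $BS^1_\sigma$ for $\cG_1$, and a point for $\cG_*$. The only other component occurs when $s=3$. It is $\cC_0$, whose Borel construction is a point for $\cG_1$, and $S^1$ for $\cG_*$.
\item If $s=0$, each value of $|u|$ on $\Lambda$ gives one component, with $r=n|u|$. For $u\ne0$, it has complex codimension $|u|-1$, and its Borel construction for $\cG_*$ is $\SO(3)/S^1=S^2$. For $u=0$, this Borel construction is a point.
\end{enumerate}
\end{lemma}

\begin{proof}
For an orbit $\cG_1/H$, the two Borel constructions are $BH$ and $Q_{hH}$. For $r\ge1$, the claims therefore follow from Proposition~\ref{prop:strata}, Lemma~\ref{lem:sections} and (L2).

The space $\cS_0\simeq\cC_0$ is empty or connected, so it contains at most one $\cG_1$-orbit. If some section has $u=0$, its normal bundle has a flat invariant connection, and $\cS_0\neq\emptyset$. We also have $\cS_0\ne\emptyset$ when $s=3$, because the lowest stratum is open, while all strata with $r\ge1$ then have $k\ge1$.

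Suppose that $\cS_0\ne\emptyset$, and write $P=B\times S^2$, with $\Gamma$ acting on $S^2$ through $\rho$. The stabilizer $H\subset\cG_1$ of the product connection consists of the rotations that commute with $\rho(\Gamma)$ and fix $\sigma_0$ over all special points. The group $\Gamma$ is generated by generators of stabilizers, one for each singular orbit, whose product is $1$. Exactly $s$ of them act non-trivially under $\rho$. So $s\neq1$, and there are three cases.
\begin{itemize}
\item If $s=0$, then $\rho$ is trivial, there is a section with $u=0$, and $H=\SO(3)$.
\item If $s=2$, then $\rho(\Gamma)$ is cyclic and non-trivial. Its axis gives a section $\sigma$ with $u=0$, and $H=S^1_\sigma$. This is the unique element of $\Lambda$ with $k=0$.
\item If $s=3$, no section has $u=0$. So the three generators do not share an axis, and $H$ is trivial.\qedhere
\end{itemize}
\end{proof}

Since $\cC^\mu\neq\emptyset$, the lemma shows that $N=0$ only if $s=3$, and that $\cC^\mu=\cC_0$ in that case. From now on we assume $N\ge1$.

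Proposition~\ref{prop:compare}(2) builds $Y$, up to equivalence, by attaching cells, and $X$ is the part with $r<2\mu$. If $s=0$, then $X$ has one cell in each even dimension up to $2(N-1)$, and $Y$ has one in each even dimension.

If $s\ge1$, there is a $2k$-cell for each element of $\Lambda$. When $s=3$ these cells are attached to a circle, but the circle and the first $2$-cell together form a contractible space. Indeed, the attaching map is a map between principal $Q$-bundles over the corresponding Borel constructions for $\cG_1$, which are both contractible. It is therefore an equivalence.

In all cases, $X$ is thus equivalent to a connected complex with $N$ cells, all of even dimension, and $Y$ is obtained by attaching more even cells. In particular, $X$ is simply connected, and $H_*(X;\Z)\to H_*(Y;\Z)$ is a split injection of free abelian groups.

\subsection{Identification of the finite complex}

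\begin{prop}\label{prop:X}
If $s=0$, then $X\simeq\Ja_{N-1}$. If $s\ge1$, then $X\simeq X_{s,N}$ for a suitable numbering of the special orbits.
\end{prop}

\begin{proof}
If $s=0$, cellular approximation compresses $X\to Y\simeq\Omega S^3$ into $\Ja_{N-1}$. The resulting map is split injective in homology, and the ranks agree. So it is an equivalence by Whitehead's theorem.

Let $s\ge1$, and let $\kappa$ be the maximum of $k$ on $\Lambda^\mu$. By Lemma~\ref{lem:monotone},
\[\Lambda^\mu=\{k\le\kappa\}\setminus O\qquad\text{for a proper subset }O\subset\{k=\kappa\}.\]
If $\kappa\le1$, both $X$ and $X_{s,N}$ are wedges of $N-1$ two-spheres. Assume $\kappa\ge2$. By~\eqref{eq:count}, $X_{s,N}$ is the $2\kappa$-skeleton of $Y_s$ with its last $\#O$ cells removed, and it has the same Betti numbers as $X$.

\smallskip
\noindent\emph{Claim. The equivalence $Y\simeq Y_s$ can be chosen so that the cohomology classes dual to the removed cells vanish on $X$.}
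\smallskip

The claim implies the proposition. The pair $(Y_s,X_{s,N})$ is $(2\kappa-1)$-connected, and $X$ has dimension $2\kappa$. So the only obstruction to compressing $X$ into $X_{s,N}$ is the homomorphism $H_{2\kappa}(X)\to H_{2\kappa}(Y_s,X_{s,N})$, which vanishes by the claim. We then conclude as for $s=0$. To prove the claim we may assume $O\ne\emptyset$, so that $s$ is $2$ or $3$.

\smallskip
\noindent\emph{Step 1: restriction to circles.} For $[\sigma]\in\Lambda$, write $H^*(BS^1_\sigma;\Z)=\Z[t]$. The circle $S^1_\sigma$ acts by scalars of weight $\pm1$ on the normal space $\cN_J$ of its stratum, so the equivariant Euler class is $\pm t^k$. This is not a zero divisor. Induction over the Thom--Gysin sequences of the pushouts in Proposition~\ref{prop:compare}(2), as in~\cite{AB}, gives two facts.
\begin{enumerate}
\item[(i)] A class of positive degree on $(\cC_{\le r})_{h\cG_1}$ is zero if it restricts to zero on $BS^1_\sigma$ for all $[\sigma]\in\Lambda$ with $n|u|\le r$.
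\item[(ii)] Restriction to the $s+1$ circles with $k\le1$ is an isomorphism $H^2(B\cG_1;\Z)\to\Z^{s+1}$.
\end{enumerate}

\smallskip
\noindent\emph{Step 2: classes of degree two.} A class in $H^2(B\cG_1;\Q)$ defines a function on $\Lambda$, namely the coefficient of $t$ in its restriction to $BS^1_\sigma$. The character by which $\cG_1$ acts on $V$ at $q_i$ gives a class $x_i$ with function $1-2e_i$. In particular, $x_1$ gives the constant $1$.

The universal $\R^3$-bundle over $B\cG_1\times B$ has first Pontryagin class $(c_1(\sigma^*V)+t)^2$ on $BS^1_\sigma\times B$. Its integral over $B$ therefore gives the function $2nu$. So every rational affine function of $(m,e_2,\dots,e_s)$ comes from a class. These functions form a space of dimension $s+1$. By (ii), $H^2(B\cG_1;\Z)$ is then exactly the group of integer-valued affine functions.

The map $Y\to B\cG_1$ is a circle bundle with Euler class $\pm x_1$. Hence $m,e_2,\dots,e_s$ give a basis of $H^2(Y;\Z)$. By (i) we have $e_i(e_i-x_1)=0$, so $e_i^2=0$ on $Y$. The only primitive classes of square zero in $H^2(Y_s;\Z)$ are the generators of the sphere factors, up to sign. So these generators are the $\pm e_i$.

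Let $f=\pm m+\sum c_ie_i$ with $c_i\in\Z$. Using loop inversion, loop multiplication, and the inclusion $S^2\subset\Omega S^3$, we can shear $Y_s$ so that $f$ becomes the pullback $z$ of the generator of $H^2(\Omega S^3;\Z)$, without changing the sphere coordinates.

\smallskip
\noindent\emph{Step 3: classes that vanish on $X$.} The set $\{k\le\kappa\}$ is defined by $-1-\kappa\le\nu\le\kappa+1-s$. For $o\in O$, the number $\nu(o)$ is an endpoint of this interval. So on $\{k\le\kappa\}$ the function
\[f_o=\frac12\Big(|\nu-\nu(o)|+\sum_{i\ge2}|e_i-e_i(o)|\Big)\]
is affine. By~\eqref{eq:nu}, it equals $\pm m+\sum c_ie_i+c_0$ with integer coefficients. It vanishes only at $o$, and it is at most $\frac12\big((2\kappa+2-s)+(s-1)\big)<\kappa+1$. Its values on $\Lambda^\mu$ thus lie in $\{1,\dots,\kappa\}$. By (i), $\prod_{j=1}^\kappa(f_o-jx_1)$ vanishes on $(\cC^\mu)_{h\cG_1}$. Consequently,
\begin{equation}\label{eq:vanish}
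f_o^\kappa=0\quad\text{on }X,\qquad\text{for every }o\in O.
\end{equation}

\smallskip
\noindent\emph{Step 4: matching the cells.} If $O=\{o\}$, arrange that $z=f_o$. The class dual to the last $2\kappa$-cell is $z^\kappa/\kappa!$, and the claim follows from~\eqref{eq:vanish}. This covers $s=2$.

Let $s=3$. By~\eqref{eq:nu}, the four elements with $k=\kappa$ have four distinct values of $(e_2,e_3)$. Call two of them \emph{adjacent} if these values differ in exactly one coordinate. We may assume that some $o\in O$ is adjacent to all the other elements of $O$. This is automatic if $\#O=3$. If $\#O=2$, the two antipodal pairs have representatives whose vectors $e\in\{0,1\}^3$ differ in exactly one place, and we number the special orbits so that this place is not the first.

Arrange that $z=f_o$. Let $o'\in O$ be adjacent to $o$, and let $i\in\{2,3\}$ be the coordinate in which they agree. Then $\nu(o)$ and $\nu(o')$ are opposite endpoints of an interval of length $2\kappa-1$, so
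\[f_o+f_{o'}=\kappa+|e_i-e_i(o)| .\]
Thus $f_{o'}=-z\pm e_i$ on $Y$. Since $e_i^2=0$ and $H^*(X;\Z)$ is torsion free, \eqref{eq:vanish} gives $z^\kappa=z^{\kappa-1}e_i=0$ on $X$. The last three $2\kappa$-cells of $Y_3$ are dual to non-zero rational multiples of $z^{\kappa-1}e_2$ and $z^{\kappa-1}e_3$, in either order, followed by $z^\kappa$. This proves the claim.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E=(\cC^\mu)_{h\cG_1}$. There are fibrations
\[X\to E\to BQ\qquad\text{and}\qquad E\to(\cC^\mu)_{h\cK_0}\to BR .\]
If $N=0$, then $E$ is contractible by Lemma~\ref{lem:pieces}. Otherwise $X$ is simply connected, and so is $E$. Hence $(\cC^\mu)_{h\cK_0}$ is the universal cover of $(\cC^\mu)_{h\cK}\simeq BG$. It follows that $\pi_0G\cong\pi_0\cK$, and Lemma~\ref{lem:pi0} gives the number of components.

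Since $R$ fixes a point of $\cC^\mu$, the second fibration has a section. So the identity component of $G$ is equivalent to $R\times\Omega E$. This settles the case $N=0$, in which $s=3$ and $\Gamma$ is not cyclic.

If $s\ge1$ and $N\ge1$, choose $[\sigma]\in\Lambda^\mu$. The circle $S^1_\sigma$ fixes the point of $\cC^\mu$ given by a connection on $\sigma^*V$, and it maps isomorphically onto $Q$. If $s=0$ and $N$ is odd, then $u_0$ is even. In this case $P$ is a product, and the constant gauge transformations play the same role. In both cases the first fibration has a section, so $\Omega E\simeq Q\times\Omega X$. We conclude by Proposition~\ref{prop:X}.

If $s=0$ and $N$ is even, then $u_0$ is odd. The space $\Omega E$ is the homotopy fiber of the orbit map $\SO(3)\to X$. By Lemma~\ref{lem:pieces}(2), this map is the projection onto the $2$-skeleton $\SO(3)/S^1=S^2$ of $X\simeq\Ja_{N-1}$. So $\Omega E$ is a principal circle bundle over $\Phi_N$. The pair $(\Ja_{N-1},S^2)$ is $3$-connected, so $\Phi_N$ is $2$-connected and the bundle is trivial.
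\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
A simply connected finite complex either has finite dimensional rational homotopy, and then its rational cohomology satisfies Poincar\'e duality, or has rational homotopy of exponential growth~\cite[Part~VI]{FHT}.

For odd $N\ge3$, the top Betti number of $X_{2,N}$ is $2$. The even Betti numbers of $X_{3,N}$ are $(1,N-1)$ for $N=3,4$, and $(1,3,4,\dots,4,j)$ with $1\le j\le4$ for $N\ge5$. They are symmetric only for $X_{3,5}=(\SSS)\vee S^2$, whose cup product pairing is degenerate. So Poincar\'e duality fails in all the cases listed.

In the remaining cases, $G$ is built from compact Lie groups and from the spaces $\Omega S^2$, $\Omega\Ja_k$ and $\Phi_N$. These have finite dimensional rational homotopy, because $\Ja_k$ is rationally equivalent to $\CP^k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Centralizers on the product of two spheres of equal areas}
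%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $\Gamma$ may exchange the two factors. We run Gromov's argument~\cite{Gr} in a natural way; compare~\cite[\S4]{CK} for homologically trivial cyclic groups.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Write $\Symp=\Symp(M,\om)$, and let $\cJ_c$ be the space of all compatible structures. Since $\mu=1$, every $J\in\cJ_c$ has $r(J)=0$. Its two foliations identify $M$ with the product of their leaf spaces. Each leaf space receives a metric from every leaf of the other foliation. Average these metrics using the volume of $M$, and make the results round by Lemma~\ref{lem:smale}(a).

We obtain a product K\"ahler structure $(\om_J,I_J)$ with $[\om_J]=[\om]$. As $\om$ is positive on both foliations, $\om\wedge\om_J>0$, and the segment from $\om$ to $\om_J$ is symplectic. Apply Moser's method with the primitive that is coexact for the metric of $(\om,J)$. This gives $\psi_J$ with $\psi_J^*\om_J=\om$. Then $\psi_J^*I_J=\phi_*J_0$ for some $\phi\in\Symp$, unique modulo $\widehat K$.

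The resulting map $\cJ_c\to\Symp/\widehat K$ is continuous and $\Symp$-equivariant, and it is a left inverse of $\phi\widehat K\mapsto\phi_*J_0$. So the fixed set $(\Symp/\widehat K)^\Gamma$ is a retract of the non-empty contractible space $\cJ_c^\Gamma$.

This fixed set consists of the cosets $\phi\widehat K$ with $\phi^{-1}\Gamma\phi\subset\widehat K$, so $\Gamma$ is conjugate into $\widehat K$. The conjugacy classes in $\Hom(\Gamma,\widehat K)$ are open, so by connectedness only one of them occurs. Taking $\Gamma\subset\widehat K$, the fixed set is therefore $\Symp^\Gamma/\widehat K^\Gamma$, and this quotient is contractible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorems~\ref{thm:unfaithful}, \ref{thm:equal} and~\ref{thm:main} together cover every non-trivial finite group of symplectomorphisms of a rational ruled surface. Table~\ref{table} lists the cyclic case, on both manifolds, with $N$ given by Corollary~\ref{cor:cyclic}(3).

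\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Action $\Z_n(a,b;r)$&Identity component of $G$\\
\hline\hline
$\gcd(a,n)>1$&identity component of $K_r^{\Z_n}$\\
\hline
$a=1$, $b\equiv r\equiv0$, $r/n$ even&$S^1\times\SO(3)\times\Omega\Ja_{N-1}$\\
\hline
$a=1$, $b\equiv r\equiv0$, $r/n$ odd&$\T\times\Phi_N$\\
\hline
$a=1$, $r\not\equiv0$, and $b\equiv0$ or $b\equiv r$&$\T\times\Omega\Ja_{N-1}$\\
\hline
$a=1$, $b\not\equiv0,r$, and $N=1$&$\T$\\
\hline
$a=1$, $b\not\equiv0,r$, and $N=2k$&$\T\times\Omega S^2\times\Omega\Ja_{k-1}$\\
\hline
$a=1$, $b\not\equiv0,r$, and $N=2k+1\ge3$&$\T\times\Omega\big((\Ja_{k-1}\times S^2)\cup\Ja_k\big)$\\
\hline
\end{tabular}
\medskip
\caption{Centralizers of all Hamiltonian $\Z_n$ actions. Congruences are modulo $n$.}\label{table}
\end{table}

When $a=1$, the number of components of $G$ is a product of two factors. The first is $2$ if $n$ is even and $b\equiv r-b\equiv n/2\pmod n$. The second is $2$ if $n=2$ and $r$ is even. Each factor is $1$ otherwise.

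\begin{exmp}
If $n\ge2\mu$, then $N\le2$. When $N=2$ we find $\T\times\Omega S^2\simeq\Omega S^3\times(S^1)^3$. This recovers the two-torus case of~\cite{CP2}. It also covers the families excluded there, such as $n=2r$, $2b=r$ and $2b-r=n$.
\end{exmp}

\begin{exmp}
The actions $\Z_3(2,1;6j)$ with $0\le6j<2\mu$ become $\Z_3(1,2;6j)$ after a change of generator. By Corollary~\ref{cor:cyclic} they are all conjugate, which answers a question raised in~\cite{CP2}.
\end{exmp}

\begin{exmp}
Consider the involution $\Z_2(1,1;0)$ of $\SSS$, with $\ell<\mu\le\ell+1$ for an integer $\ell\ge1$. Here $s=2$ and $N=2\ell+1$. The centralizer has four components. Each is equivalent to the product of $\T$ with the loop space of the $2\ell$-skeleton of $\Omega S^3\times S^2$.
\end{exmp}

\begin{exmp}
Let $\Z_2\times\Z_2\subset\SO(3)$ act diagonally on $\SSS$, with $1<\mu\le2$, and let $\sigma_0$ be the diagonal. Then $s=h=3$, $u_0=1/2$ and $N=4$. The centralizer has $16$ components, each equivalent to $S^1\times\Omega(S^2\vee S^2\vee S^2)$.
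\end{exmp}

\begin{remark}
For $\Z_n(0,1;0)$ with $n\ge3$, our results give the connected group $\SO(3)\times S^1$, whereas the arXiv version of~\cite{CP2} lists an additional factor $\Z_2$. That factor would exchange the two fixed spheres. Their normal weights are $1$ and $-1$, so an exchange is possible only for $n=2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All the objects below are invariant under, or commute with, $\Gamma$.
\begin{itemize}
\item $G$: the homologically trivial symplectomorphisms of $(M,\om)$.
\item $\cD\supset\cK\supset\cG$: the automorphisms of the ruling $P\to B$, the isometric ones, and the isometric ones covering the identity.
\item $\cG_1\supset\cG_*$: the identity component of $\cG$, and its subgroup based at $b_1$.
\item $\cZ$: the symplectic forms on $P$ of volume $\mu$ with symplectic fibers of area $1$.
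\item $\cA\supset\cC$: the almost complex structures on $P$ inducing $j_B$ and $j_V$, and those defined by $\SO(3)$-connections.
\item $\cA^\mu\supset\cC^\mu$: the elements of $\cA$ and of $\cC$ tamed by a form in $\cZ$.
\item $\cS_r$: the sections of self-intersection $-r$ if $r\ge1$, and the flat connections if $r=0$.
\end{itemize}

\end{document}
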